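\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\def\Relax{{\bfseries Relax}}
\def\Prune{{\bfseries Prune}}
\def\CoreMatch{{\bfseries CoreMatch}}
\def\WeightedMatch{{\bfseries WeightedMatch}}
\def\Sparsify{{\bfseries Sparsify}}

\title{Nearly tight round bounds for distributed almost stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovsky and Rosenbaum showed that a matching in which at most an $\e$-fraction of the acceptable pairs are blocking can be found in $O(\e^{-3}\log^5 n)$ communication rounds. Chang and Chatterjee recently gave an algorithm that uses $\tilde O(\e^{-4})$ rounds with shared random bits, and $O(\e^{-1}\log n)$ more without them. We determine the complexity of the problem without shared randomness up to a factor $O(\log^3(1/\e))$, for all small $\e\ge n^{-0.99}$. We give a randomized algorithm that uses $O(\e^{-1}\log^3(1/\e)\log n)$ rounds, and we prove that $\Omega(\e^{-1}\log n)$ rounds are necessary even with messages of unbounded size. In particular, constant-round algorithms require shared randomness. We also give a deterministic algorithm that uses $O(\e^{-1}\log^4 n)$ rounds, and reduce the bound with shared randomness to $\tilde O(\e^{-2})$.
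\end{abstract}

\section{Introduction}

\subsection{Historical Background}

An instance of the stable marriage problem consists of $n$ \dft{men} and $n$ \dft{women}, together called \dft{players}, each of whom ranks some players on the other side. Gale and Shapley \cite{GS62} proved that there is always a matching with no \dft{blocking pair}, that is, no two players who would both rather be matched to each other. In the distributed version of the problem, the players are processors and the set $E$ of mutually acceptable pairs is the communication network. Here exact stability is expensive. It takes $\Omega(n)$ rounds on a path \cite{FKPS10}, and polynomially many rounds of short messages even in networks of small diameter \cite{KP09}.

This has led to the study of matchings with few blocking pairs \cite{EH08}. Flor\'een, Kaski, Polishchuk and Suomela \cite{FKPS10} showed that if all lists have length at most $\Delta$, then $O(\Delta^2/\e)$ rounds of the Gale--Shapley algorithm leave at most $\e\abs{M}$ blocking pairs, where $M$ is the matching found. Ostrovsky and Rosenbaum \cite{OR15} allowed $\e\abs{E}$ blocking pairs and treated arbitrary lists. Their algorithm takes $O(\e^{-3}\log^5n)$ rounds deterministically and $O(\e^{-3}\log^2 n)$ rounds with randomization, and a variant takes constant time when the men's lists have comparable lengths. With Fischer's maximal matching algorithm \cite{Fis20}, the deterministic bound becomes $O(\e^{-3}\log^2\Delta\log^2n)$.

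The closest earlier work is that of Chang and Chatterjee \cite{CC26}. They obtain $\e\abs{E}$ blocking pairs in expectation in $O(\e^{-4}\log(1/\e))$ rounds, provided that all players see a few common random bits. A low-diameter decomposition \cite{MPX13} removes this assumption at an additive cost of $O(\e^{-1}\log n)$ rounds. The best lower bound we know of is $\Omega(1/\e)$, which they derive from \cite{FKPS10}. Thus neither the dependence on $\e$ nor the need for any dependence on $n$ was settled.

\subsection{Overview of Results}

Let $\Delta\ge2$ be a known bound on the lengths of the lists; one may always take $\Delta=n$. A matching is \dft{$(1-\e)$-stable} if it has at most $\e\abs{E}$ blocking pairs.

\begin{thm}\label{thm:main}
Let $0<\e\le1/2$. The following bounds hold in the CONGEST model.
\begin{enumerate}
\item[(a)] A deterministic algorithm finds a $(1-\e)$-stable matching in $O(\e^{-1}\log^3\Delta\,\log(\Delta/\e))$ rounds, and in particular in $O(\e^{-1}\log^4n)$ rounds.
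\item[(b)] With private random bits, a matching with at most $\e\abs{E}$ blocking pairs in expectation can be found in
\[
O\left(\min\left\{\e^{-1}\log^3(1/\e)\log\Delta,\quad \e^{-1}\log n+\e^{-2}\log^4(1/\e)\right\}\right)\text{ rounds.}
\]
\item[(c)] With $O(\log(1/\e))$ shared random bits in addition, $O(\e^{-2}\log^4(1/\e))$ rounds suffice.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
There are constants $\e_0,n_0>0$ with the following property. Suppose $\e\le\e_0$ and $\min\{\e n,\Delta\}\ge n_0$. Every LOCAL algorithm with private random bits that finds a $(1-\e)$-stable matching with probability at least $1/2$ on every instance needs
\[
\Omega\left(\e^{-1}\log\min\{\e n,\Delta\}\right)\text{ rounds.}
\]
\end{thm}

By Markov's inequality, (b) gives a $(1-3\e)$-stable matching with probability at least $2/3$. So for $n^{-0.99}\le\e\le\e_0$, the randomized complexity in the model of \cite{OR15} is $\e^{-1}\log n$ up to a factor $O(\log^3(1/\e))$. For $(\log\log n)^4/\log n\le\e\le\e_0$ it is exactly $\Theta(\e^{-1}\log n)$. For almost-regular preferences we obtain $\tilde O(1/\e)$ rounds with private random bits (Theorem \ref{thm:regular}), which is optimal up to logarithms of $1/\e$.

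Some gaps remain. With shared randomness and general preferences, we only place the complexity between $\Omega(1/\e)$ and $\tilde O(\e^{-2})$. Our deterministic bound exceeds the lower bound by a factor $O(\log^3n)$. For fixed $\e$ and $\Delta=n^{\Omega(1)}$ it equals the bound obtained from \cite{OR15} and \cite{Fis20}. For fixed $\e$ and failure probability $1/\mathrm{poly}(n)$, we do not improve the randomized bound of \cite{OR15}.

The algorithms of \cite{OR15,CC26} run a proposal process on quantized preferences. Ours computes a \emph{fractional} matching that is nearly stable, by an extragradient iteration with a logarithmic barrier. Each player then deletes the part of its list that lies just beyond its median fractional partner. We show that this halves our bound on the number of edges and changes the set of matched players very little. After $\log\Delta$ repetitions, a short run of the Gale--Shapley algorithm finishes the job.

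Several ingredients come from earlier work. The linear description of stability and its self-duality are from \cite{VV89,RRV93}, and the picture of a fractional stable matching as a system of aligned intervals is due to Teo and Sethuraman \cite{TS98}. Feder, Megiddo and Plotkin \cite{FMP00} applied interior point methods to stable matching in the PRAM model. Our iteration is a form of Nemirovski's mirror-prox method \cite{Nem04}. Treating players in order of increasing degree is an idea of \cite{OR15}. Sacrificing a low-degree player for a high-degree neighbor resembles the degree guard of \cite{CC26}. The lower bound is inspired by that of G\"o\"os and Suomela \cite{GS14} for bipartite vertex cover, which also plays expansion against continuity.

Section \ref{sec:prelim} fixes notation and recalls two standard facts. Section \ref{sec:description} describes the deterministic algorithm and Section \ref{sec:performance} analyzes it. Section \ref{sec:randomized} gives the randomized algorithms, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}. The analysis of the extragradient iteration is in Appendix \ref{sec:relax-proof}.

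\section{Preliminaries}\label{sec:prelim}

\subsection{Stable and almost stable matchings}

An instance is a bipartite graph $G=(V,E)$ in which each player $v$ has a strict order $\succ_v$ on its incident edges. Lists may be empty, and any incident edge is better than being single. An edge \dft{blocks} a matching $M$ if both endpoints prefer it to their situation in $M$. Subgraphs inherit the preferences. We write $V(M)$ for the set of matched players and $\nu(H)$ for the size of a maximum matching of $H$. By K\H{o}nig's theorem, $H$ has a vertex cover of size $\nu(H)$. We write $\log$ for $\log_2$.

\begin{dfn}
A matching is \dft{stable up to} $D\subseteq V$ if every edge that blocks it has an endpoint in $D$.
\end{dfn}

The next lemma is the usual alternating path argument behind the rural hospitals theorem (see \cite{GI89}).

\begin{lem}[Perturbation]\label{lem:perturb}
If $M$ and $M'$ are stable up to $D$ and $D'$, respectively, in the same instance, then $\abs{V(M)\triangle V(M')}\le2\abs{D\cup D'}$.
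\end{lem}
\begin{proof}
The players in $V(M)\triangle V(M')$ are the ends of the path components of $M\triangle M'$. On such a path, let each player point to its favorite incident edge of the path. There are more players than edges, so some edge receives two pointers. That edge blocks whichever of $M,M'$ does not contain it. Hence every path meets $D\cup D'$.
\end{proof}

\subsection{Computational model}

In the CONGEST model \cite{Peleg00}, each player may send $O(\log n)$ bits along each incident edge in each synchronous round. The LOCAL model has no bound on message size. A player initially knows its identifier, side and list, and the parameters $n,\Delta,\e$. Local computation is unrestricted, so players may store real numbers, although they only send rounded values. Random bits are private unless we say otherwise. For upper bounds we assume $\e\ge n^{-2}$, since an exactly stable matching can be found in $O(\abs E)$ rounds.

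\subsection{The truncated Gale--Shapley algorithm}

In one iteration of the Gale--Shapley algorithm, every single man with an untried edge proposes along the best such edge. Every woman then keeps the best of her suitors and her current partner. We use the following observation, in the spirit of \cite{FKPS10}.

\begin{lem}\label{lem:gs}
After $T$ iterations on $H$, the matching is stable up to the set $A$ of single men with an untried edge, and $\abs A\le\abs{E(H)}/T$.
\end{lem}
\begin{proof}
Women only improve, so a tried edge never blocks. A matched man has tried all edges that he prefers to his own. This proves the first claim. An iteration has at most as many rejections as proposals, and only the men just rejected can propose next. So the number of proposals per iteration never increases, and the total is at most $\abs{E(H)}$.
\end{proof}

\section{Deterministic algorithm description}\label{sec:description}

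The main algorithm, \WeightedMatch, calls \CoreMatch\ once for each degree class. \CoreMatch\ repeatedly calls \Prune, which in turn calls \Relax.

\subsection{The state of a processor}

Each player stores its edges in the current subgraph, its partner, and a bit recording membership in an exceptional set $D$. During \Relax, both endpoints of an edge hold identical copies of the numbers attached to it. For a vector $x$ indexed by edges, put
\[
x(v)=\sum_{e\ni v}x_e,\qquad x(\succ_ve)=\sum_{f\succ_ve}x_f,
\]
and define $x(\succeq_ve)$ similarly. The \dft{slack} of $e=mw$ is
\[
s_e(x)=x(\succ_me)+x(\succ_we)+x_e-1 .
\]
A matching is stable exactly when its indicator vector has no negative slack.

\subsection{The \Relax\ subroutine}

Let $0<\mu\le\lambda\le1/10$. We write $\tilde s_e(x)$ for the slack computed after rounding $x(\succ_me)$ and $x(\succ_we)$ up to multiples of $\lambda/4$. Both endpoints learn $\tilde s_e(x)$ in one round, and $s_e\le\tilde s_e\le s_e+\lambda/2$.

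\begin{algorithm}[H]
\caption{\Relax$(H,\mu,\lambda)$}
\begin{description}
\item[Step 1:] Set $\eta=1/50$, $T=\ceil{100\lambda^{-1}\ln(8/\mu)}$, and $z_e=\mu$ for every edge $e$.
\item[Step 2:] For $t=1,\dots,T$, on all edges in parallel, let $x^t_e$ be the positive solution of
\[
x^t_e=z_e\exp\left(-\eta\tilde s_e(z)+\eta\mu/x^t_e\right),
\]
and then update $z_e\leftarrow z_e\exp\left(-\eta\tilde s_e(x^t)+\eta\mu/x^t_e\right)$.
\item[Step 3:] Return $x=\frac1T\sum_tx^t$.
\end{description}
\end{algorithm}

The equation in Step 2 has exactly one positive solution, because its right side decreases from $\infty$ as $x^t_e$ increases from $0$.

\begin{lem}[\Relax\ guarantee]\label{lem:relax}
Suppose $H$ has maximum degree at most $1/\mu$. Then \Relax\ sends messages of $O(\log(1/\lambda))$ bits. Its output $x>0$ and the numbers $\sigma_e=s_e(x)+\lambda$ satisfy:
\begin{enumerate}
\item[(i)] $x(v)\le9$ for every player $v$;
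\item[(ii)] $x_e\sigma_e\ge\mu$ for every edge $e$;
\item[(iii)] $\sum_ex_e\sigma_e\le2\mu\abs{E(H)}+10\lambda\nu(H)$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{sec:relax-proof}.

\subsection{The \Prune\ subroutine}

Fix $\kappa=1/300$. An edge is removed as soon as either endpoint discards it.

\begin{algorithm}[H]
\caption{\Prune$(H,d,\lambda)$}
\begin{description}
\item[Step 1:] Set $\mu=\lambda/d$. Every player of degree greater than $1/\mu$ discards all of its edges. Call the remaining graph $H^-$.
\item[Step 2:] Compute $x=$ \Relax$(H^-,\mu,\lambda)$.
\item[Step 3:] Every player $v$ discards its edges $e$ with $x(\succ_ve)\ge(1-\lambda)/2+\kappa$. Return the remaining graph $H'$.
\end{description}
\end{algorithm}

A player who discards at least one edge is a \dft{pruner}. A pruner prefers each of its remaining edges to each edge it discarded. Hence \emph{an edge discarded by $v$ does not block any matching of $H'$ in which $v$ is matched.}

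\begin{lem}[\Prune\ guarantee]\label{lem:prune}
Suppose $d\ge512$, $\nu(H)\le\nu$ and $\abs{E(H)}\le d\nu$. Put $C_0=11000$. Then $\abs{E(H')}\le d\nu/2$, and every stable matching of $H'$ leaves at most $C_0\lambda\nu$ pruners single.
\end{lem}

\subsection{The \CoreMatch\ subroutine}

Here $\Delta$ bounds the degrees of $H$, and we round it up to a power of two.

\begin{algorithm}[H]
\caption{\CoreMatch$(H,\e,\Delta)$}
\begin{description}
\item[Step 1:] Set $\lambda=\e/(6C_0\log\Delta)$. For $d=\Delta,\Delta/2,\dots,512$, replace the current graph by the output of \Prune\ with parameters $d,\lambda$. (Do nothing if $\Delta<512$.)
\item[Step 2:] Run $\ceil{1536/\e}$ Gale--Shapley iterations on the remaining graph, obtaining $M$ and $A$ as in Lemma \ref{lem:gs}.
\item[Step 3:] Return $M$ and the set $D$ consisting of $A$ and all pruners that are single in $M$.
\end{description}
\end{algorithm}

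\begin{lem}[\CoreMatch\ guarantee]\label{lem:core}
In $H$, the matching $M$ is stable up to $D$, and $\abs D\le\e\nu(H)$.
\end{lem}

\subsection{The \WeightedMatch\ algorithm}

A small set $D$ may still meet many edges if it contains players of high degree. We therefore give each player a \dft{class} $c(v)\in\{0,\dots,L\}$ and move the exceptions into low classes. Let $V_i=\{v: c(v)\ge i\}$. In phase $i$, the players of $V_i$ are \dft{high} and the others are \dft{low}.

\begin{algorithm}[H]
\caption{\WeightedMatch$(H,c,\e,\Delta)$}
Start with $M=D=\varnothing$. For $i=0,\dots,L$, perform the following phase. Then return $(M,D)$.
\begin{description}
\item[Step 1:] Let $H_i$ consist of the edges between high players, the edges of $M$ with a high endpoint, and the edges from a high player to a low player $u\notin D$ who prefers that edge to its situation in $M$.
\item[Step 2:] Compute $(M',D')=$ \CoreMatch$(H_i,\e/20,\Delta)$.
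\item[Step 3:] Let $M^*$ consist of $M'$ and the edges of $M$ that join two low players outside $V(M')$. Let $Q$ be the set of low players in $V(M)\setminus V(M^*)$.
\item[Step 4:] Set $M\leftarrow M^*$ and $D\leftarrow(D\setminus V_i)\cup Q\cup D'$.
\end{description}
\end{algorithm}

\section{Performance guarantees}\label{sec:performance}

\begin{thm}[Approximation guarantee]\label{thm:approx}
The matching returned by \WeightedMatch\ is stable up to $D$ in $H$, and $\sum_{v\in D}2^{c(v)}\le\e\sum_{v}2^{c(v)}$.
\end{thm}

We prove the two halves of Lemma \ref{lem:prune}, then Lemma \ref{lem:core}, and then the theorem.

\subsection{Bounding the number of surviving edges}

Assume the hypotheses of Lemma \ref{lem:prune}. In this subsection and the proof that opens the next, edges are those of $H^-$. By Lemma \ref{lem:relax},
\[
\Gamma:=\sum_ex_e\sigma_e\le12\lambda\nu .
\]
Put $\omega=1-\lambda$. Each man lays out his edges as consecutive intervals, best first, going right from $0$. Each woman does the same going left from $\omega$. Thus $e=mw$ receives two intervals of length $x_e$:
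\[
I_m(e)=[x(\succ_me),\,x(\succeq_me)],\qquad I_w(e)=[\omega-x(\succeq_we),\,\omega-x(\succ_we)].
\]
The interval $I_m(e)$ is $I_w(e)$ shifted to the right by $\sigma_e>0$. Define the \dft{window} $W=[\theta_0,\theta_1]=[\omega/2-\kappa,\omega/2+\kappa]$. Note that $\theta_0=\omega-\theta_1>1/3$. In Step 3, a man keeps $e$ exactly when his interval starts before $\theta_1$, and a woman keeps $e$ exactly when her interval ends after $\theta_0$.

Let $J_e(\theta)$ be the length of $I_m(e)\cap[\theta,\infty)$ minus the length of $I_w(e)\cap[\theta,\infty)$. This function is nonnegative, vanishes outside the convex hull of the two intervals, and has integral $x_e\sigma_e$. Put $J=\sum_eJ_e$.

\begin{lem}[Little mass crosses the window]\label{lem:flux}
$J(\theta)\le3\Gamma$ for every $\theta\in W$.
\end{lem}
\begin{proof}
Summing player by player gives, for $\theta\in[0,\omega]$,
\[
J(\theta)=\sum_m\max\{x(m)-\theta,0\}-\sum_w\min\{x(w),\omega-\theta\}.
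\]
So $J$ is convex on $[0,\omega]$. It is therefore at least $J(\theta)$ throughout one of $[0,\theta]$ and $[\theta,\omega]$. For $\theta\in W$ both intervals have length at least $1/3$. Since $J\ge0$ has integral $\Gamma$, the claim follows.
\end{proof}

\begin{proof}[Proof of the edge bound in Lemma \ref{lem:prune}]
Let $e$ survive. Since $\sigma_e>0$, both of its intervals start before $\theta_1$ and end after $\theta_0$.

If both lie inside $W$, then $\int_WJ_e=x_e\sigma_e\ge\mu$. By Lemma \ref{lem:flux}, the number of such edges is at most $6\kappa\Gamma/\mu\le0.24\,d\nu$.

Otherwise some endpoint $v$ has $\theta_0$ or $\theta_1$ in the interior of $I_v(e)$. Then $x(v)>\theta_0>1/3$, and each player accounts for at most two such edges. Lemma \ref{lem:relax}(i) and K\H{o}nig's theorem give $\sum_vx(v)\le18\nu$, so there are at most $108\nu$ such edges. Finally, $0.24\,d+108\le d/2$.
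\end{proof}

\subsection{Bounding the number of single pruners}

\begin{proof}[Proof of the second claim of Lemma \ref{lem:prune}]
At most $2\mu\abs{E(H)}\le2\lambda\nu$ players prune in Step 1. To treat Step 3, let $p_v(e)$ be the length of $I_v(e)\cap W$ divided by $2\kappa$, and let $P_v=\sum_{e\ni v}p_v(e)\le1$. If $v$ discards $e$ in Step 3, then $p_v(e)=0$ and $P_v=1$. For $e=mw$ we have $p_m(e)-p_w(e)=(J_e(\theta_0)-J_e(\theta_1))/2\kappa$. Hence by Lemma \ref{lem:flux},
\begin{equation}\label{eq:mismatch}
\sum_{e=mw}\abs{p_m(e)-p_w(e)}\le3\Gamma/\kappa\le10800\lambda\nu .
\end{equation}
For any $e=mw$, the intervals $I_m(f)$ with $f\succeq_me$ and $I_w(f)$ with $f\succ_we$ together cover $[0,\omega]$, because $\sigma_e>0$. Therefore
\begin{equation}\label{eq:below}
\sum_{f\prec_me}p_m(f)+\sum_{f\preceq_we}p_w(f)\le P_m+P_w-1\le\tfrac12(P_m+P_w).
\end{equation}

Let $S$ be a stable matching of $H'$. For every edge $f$ of $H'$ there is $e=mw\in S$ with $f\prec_me$ or $f\preceq_we$. For every other edge, one of its two $p$-values is zero. Summing \eqref{eq:below} over $e\in S$ therefore gives
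\[
\sum_{f=mw}\min\{p_m(f),p_w(f)\}\le\tfrac12\sum_{v\in V(S)}P_v .
\]
The left side equals $\frac12\sum_vP_v-\frac12\sum_{f=mw}\abs{p_m(f)-p_w(f)}$. By \eqref{eq:mismatch}, $\sum_{v\notin V(S)}P_v\le10800\lambda\nu$. Every single pruner from Step 3 contributes $1$ to this sum.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:core}]
Put $\nu=\nu(H)$ and $b=C_0\lambda\nu$. Let $H=G_0\supseteq\dots\supseteq G_k$ be the successive graphs, where $k\le\log\Delta$. Initially $\abs{E(H)}\le\Delta\nu$. So Lemma \ref{lem:prune} applies to every call, and $\abs{E(G_k)}\le256\nu$. Lemma \ref{lem:gs} gives $\abs A\le\e\nu/6$. An edge that blocks $M$ either lies in $G_k$ and meets $A$, or was discarded by a player who is single in $M$. Thus $M$ is stable up to $D$.

Fix a stable matching $S_j$ of each $G_j$. In $G_{j-1}$, the matching $S_j$ is stable up to the set of pruners from call $j$ that it leaves single. This set has size at most $b$. By Lemma \ref{lem:perturb},
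\[
\abs{V(S_{j-1})\triangle V(S_j)}\le2b,\qquad\abs{V(S_k)\triangle V(M)}\le2\abs A .
\]
A pruner from call $j$ who is single in $M$ is either single in $S_j$ or belongs to one of these symmetric differences. Hence $\abs D\le3kb+3\abs A\le\e\nu$.
\end{proof}

\subsection{Approximation guarantee}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Put $\e'=\e/20$ and $V_{-1}=V_0$. Since $V_i$ is a vertex cover of $H_i$, phase $i$ has $\abs{D'}\le\e'\abs{V_i}$. After that phase, $D\cap V_i\subseteq D'$. We show by induction that $M$ is stable up to $D$ after each phase, and that $\abs Q\le4\e'\abs{V_{i-1}}$. In phase $0$ we have $H_0=H$ and $Q=\varnothing$, so this is Lemma \ref{lem:core}. Let $i\ge1$, and let $(M,D)$ be the state before phase $i$.

Every low player outside $Q$ is at least as well off in $M^*$ as in $M$. Suppose that $e$ blocks $M^*$ and avoids $(D\setminus V_i)\cup Q\cup D'$. Then each low endpoint of $e$ is outside $D$ and prefers $e$ to its situation in $M$. If both endpoints are low, this contradicts the induction hypothesis. Otherwise $e$ lies in $H_i$ and blocks $M'$, which contradicts Lemma \ref{lem:core}. So the stability claim is preserved.

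Let $M^\circ$ be the set of edges of $M$ with a high endpoint. An edge of $H_i$ that blocks $M^\circ$ also blocks $M$, and has no low endpoint in $D$. So in $H_i$, the matching $M^\circ$ is stable up to $D\cap V_i$, a set of size at most $\e'\abs{V_{i-1}}$. Lemma \ref{lem:perturb} gives $\abs{V(M^\circ)\triangle V(M')}\le4\e'\abs{V_{i-1}}$. A player of $Q$ whose old partner is high lies in $V(M^\circ)\setminus V(M')$. For any other player of $Q$, the old partner lies in $V(M')\setminus V(M^\circ)$. This proves the bound on $\abs Q$.

Finally, let $v$ belong to the final set $D$, and let $i$ be the last phase with $v\in Q\cup D'$. Then $c(v)\le i$, since otherwise phase $i+1$ would remove $v$. Therefore
\[
\sum_{v\in D}2^{c(v)}\le\sum_{i=0}^L2^i\cdot5\e'\abs{V_{i-1}}\le20\e'\sum_v2^{c(v)}.\qedhere
\]
\end{proof}

\subsection{Run-time guarantee}

\begin{thm}\label{thm:runtime}
\WeightedMatch\ takes $O((L+1)\,\e^{-1}\log^2\Delta\,\log(\Delta/\e))$ rounds.
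\end{thm}
\begin{proof}
A call to \Prune\ takes $O(\lambda^{-1}\log(\Delta/\lambda))$ rounds, where $\lambda=\Theta(\e/\log\Delta)$. Each of the $L+1$ phases makes at most $\log\Delta$ such calls and uses $O(1/\e)$ further rounds. Messages have $O(\log n)$ bits because $1/\lambda$ is polynomially bounded in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Ignore isolated players, put $c(v)=\floor{\log\deg v}$, and run \WeightedMatch\ on $G$ with accuracy $\e/4$. The number of blocking pairs is at most $\sum_{v\in D}\deg v\le(\e/2)\sum_v\deg v=\e\abs E$.
\end{proof}

\section{Randomized Algorithms}\label{sec:randomized}

Random bits let us replace $G$ by a subgraph whose degrees are polynomial in $1/\e$. Throughout this section, $d_v\ge1$ is the degree of $v$ in $G$. Let $0<\zeta\le1/2$ and $q_v=\ceil{\zeta d_v}$. Call an edge $uv$ \dft{light at} $v$ if $d_u\le\zeta^2d_v$. The argument $F$ below is a set of edges to be ignored.

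\begin{algorithm}[H]
\caption{\Sparsify$(G,\zeta,F)$}
\begin{description}
\item[Step 1:] Each $v$ with at least $q_v$ light edges picks $f_v$ uniformly among its $q_v$ favorite light edges, and \dft{claims} the other endpoint. A player \dft{withdraws} if it is claimed, or if the player it claims has a second claimant.
\item[Step 2:] Let $G_1$ consist of the edges outside $F$ that are light at neither endpoint, have no withdrawn endpoint, and are preferred by each endpoint $v$ to $f_v$ when $f_v$ is defined.
\item[Step 3:] Sample each edge $uv$ of $G_1$ independently with probability $\min\{1,\zeta^{-2}/\min\{d_u,d_v\}\}$. Players with more than $\zeta^{-5}$ sampled edges withdraw. Return the graph $H$ of sampled edges with no withdrawn endpoint.
\end{description}
\end{algorithm}

This takes $O(1)$ rounds. Given a matching $M$ of $H$, form $M^+$ by adding $f_v$ for each claimant $v$ who is single and has not withdrawn. This is a matching, since the player claimed by such a $v$ has withdrawn and has no other claimant.

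\begin{lem}[\Sparsify\ guarantee]\label{lem:sparsify}
There is a random variable $Z\ge0$ with $\E Z=O(\zeta\abs E)$ such that, whenever $M$ is stable up to $D$ in $H$, the matching $M^+$ has at most $Z+\abs F+\sum_{v\in D}d_v$ blocking pairs in $G$.
\end{lem}
\begin{proof}
Let $U$ be the set of withdrawn players. The claimed players have total degree at most $\zeta^2\sum_vd_v$. Each neighbor of $u$ claims $u$ with probability at most $\zeta/d_u$, so a given claim is contested with probability at most $\zeta$. The expected number of sampled edges at a player is at most $\zeta^{-4}$, so it withdraws in Step 3 with probability at most $\zeta$. Altogether, $\E\sum_{v\in U}d_v\le6\zeta\abs E$.

Let $e\notin F$ block $M^+$ and avoid $U\cup D$. Each endpoint $v$ prefers $e$ to $f_v$ if the latter is defined. At most $q_v-1<\zeta d_v$ such edges are light at $v$. All other such edges lie in $G_1$ and block $M$.

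Cut each original list into at most $k=\ceil{1/\zeta}$ consecutive blocks of size at most $q_v$. For $\pi:V\to\{0,\dots,k\}$, let $E_\pi$ be the set of edges of $G_1$ that lie in the first $\pi(v)$ blocks of each endpoint $v$. Choose $\pi(v)=0$ for $v\in U\cup D$. For other $v$, let $\pi(v)$ be the number of blocks before the one containing its edge of $M$, or $k$ if $v$ is single in $M$. Apart from at most $\zeta d_v$ edges at each $v$, the remaining blocking edges lie in $E_\pi$. Moreover, no edge of $E_\pi$ was sampled, since it would lie in $H$, block $M$ and avoid $D$.

Say that $uv$ has type $i$ if $\floor{\log\min\{d_u,d_v\}}=i$. Let $Z_i$ be the largest number of type-$i$ edges in $E_\pi$, over all $\pi$ for which $E_\pi$ has no sampled edge. The type-$i$ part of $E_\pi$ depends only on the values of $\pi$ at the $n_i$ players with $d_v\ge2^i$. Conditionally on $G_1$, a union bound gives
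\[
\Pr(Z_i\ge y)\le(k+1)^{n_i}\exp\left(-y/(2^{i+1}\zeta^2)\right).
\]
Integrating, $\E Z_i\le2^{i+1}\zeta^2n_i(\ln(k+1)+1)$; here $Z_i=0$ if $n_i=0$. Since $\sum_i2^{i+1}n_i\le8\abs E$, we may take $Z=\sum_{v\in U}d_v+4\zeta\abs E+\sum_iZ_i$.
\end{proof}

We will run \WeightedMatch\ on $H$ with accuracy $\e/8$ and degree bound $\min\{\Delta,\zeta^{-5}\}$, omitting players isolated in $H$, and output $M^+$. On each component of $H$, the class $c(v)$ will differ from $\floor{\log d_v}$ by a constant. Theorem \ref{thm:approx}, applied to each component, then gives
\begin{equation}\label{eq:cost}
\sum_{v\in D}d_v\le\e\abs E/2 .
\end{equation}
For $\zeta\le\e$, Theorem \ref{thm:runtime} bounds the number of rounds by $O((L+1)\e^{-1}\log^3(1/\zeta))$.

\subsection{General preferences}

\begin{thm}\label{thm:private}
Let $0<\delta\le1/2$. With private random bits, $O(\e^{-1}\log^3(1/\e\delta)\log\Delta)$ rounds suffice to find a matching that has at most $\e\abs E$ blocking pairs in expectation and is $(1-\e)$-stable with probability at least $1-\delta$.
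\end{thm}
\begin{proof}
Take $F=\varnothing$ and $c(v)=\floor{\log d_v}$. Choose $\zeta=\Theta(\e\delta)$ so that $\E Z\le\e\delta\abs E/2$. Apply Lemma \ref{lem:sparsify}, \eqref{eq:cost} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Choose $\zeta=\Theta(\e)$ so that $\E Z\le\e\abs E/4$. Let $B$ be the least power of two that is at least $4\e^{-1}(2\log(1/\zeta)+1)$. Use the shared bits to pick a uniform $o\in\{0,\dots,B-1\}$. Write
\[
\floor{\log d_v}+o=a(v)B+c(v),\qquad0\le c(v)<B .
\]
Let $F$ consist of the edges $uv$ that are light at neither endpoint and have $a(u)\ne a(v)$. The values $\floor{\log d_u}$ and $\floor{\log d_v}$ on an edge that is not light differ by at most $2\log(1/\zeta)+1$. Hence $\E\abs F\le\e\abs E/4$. The function $a$ is constant on components of $H$, so \eqref{eq:cost} holds with $L=B-1$. Lemma \ref{lem:sparsify} completes the proof.
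\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The first bound is Theorem \ref{thm:private} with $\delta=1/2$. For the second, we remove the shared bits exactly as in \cite{CC26}. In $O(\e^{-1}\log n)$ CONGEST rounds, the decomposition of Miller, Peng and Xu \cite{MPX13} partitions $G$ into clusters with rooted spanning trees of depth $O(\e^{-1}\log n)$, cutting at most $\e\abs E/2$ edges in expectation. Each root broadcasts the random bits for its cluster, and each cluster runs (c) with accuracy $\e/2$.
\end{proof}

\subsection{Almost-regular preferences}

\begin{thm}\label{thm:regular}
Suppose that all men have degrees in a known interval $[d,\alpha d]$ with $d\ge1$. Then the guarantee of Theorem \ref{thm:private} can be achieved in $O(\e^{-1}\log^3(1/\e\delta)\log(\alpha/\e\delta))$ rounds.
\end{thm}
\begin{proof}
Proceed as in Theorem \ref{thm:private}. No edge of $H$ is light, so every player with an edge in $H$ has $\zeta^2d\le d_v\le\zeta^{-2}\alpha d$. After subtracting a common constant from the classes, $L=O(\log(\alpha/\zeta))$.
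\end{proof}

For constant $\delta$, the corresponding bound in \cite{OR15} is $O(\alpha\e^{-3}\log(\alpha/\e))$. The $\Omega(1/\e)$ lower bound of \cite{FKPS10,CC26} holds on paths, where $\alpha=2$.

\section{Lower bound}\label{sec:lower}

We build an instance in which a nearly stable matching carries a bit through $L$ layers, each of length $\Theta(1/\e)$. Small errors are corrected from one layer to the next. A fast algorithm must therefore make many errors in some layer, and without shared randomness this shows in the \emph{expected} error of that layer. Brouwer's theorem then yields an instance whose edges are concentrated near the layers where the algorithm errs.

\subsection{The instances}

Fix integers $L\ge1$ and $\ell\ge2$, and put $K=64$. There is a constant $h$ such that, for every integer $k\ge1$, some $h$-regular multigraph on $k^2$ vertices has all nontrivial normalized eigenvalues at most $1/64$ in absolute value. One can take a fixed power of the Margulis--Gabber--Galil graph \cite[Section 8]{HLW06}.

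\paragraph{Gates and lines.} Layer $i\in\{1,\dots,L\}$ has $N_i=(K^{L-i}2^{C_1L})^2$ \dft{gates}, where $C_1$ is a large integer constant. Each gate has $h$ outgoing \dft{lines}. For $i<L$, place an expander as above on layer $i$. Partition its vertices into groups of $K^2$, and identify the groups with the gates of layer $i+1$. For each arc $g\to g'$ of the expander, a line leads from $g$ to the group containing $g'$. So each gate after the first layer has $hK^2$ incoming lines. The lines leaving layer $L$ lead to no gate.

Consider a set containing a fraction $\phi\le1/32$ of layer $i$. At each gate of layer $i+1$, take the fraction of incoming lines that come from this set. By the eigenvalue bound, its mean square deviation from $\phi$ is at most $\phi/64^2$. Chebyshev's inequality gives the following.

\begin{lem}\label{lem:expander}
If a set contains at most $1/32$ of layer $i$, then at most $1/128$ of the gates of layer $i+1$ receive more than $1/16$ of their lines from it.
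\end{lem}

\paragraph{Widths.} Given a probability vector $u\in\mathbb R^L$, set
\[
w_i=\sum_ju_j4^{-\abs{i-j}},\qquad\rho_i=K^i2^L\sqrt{w_i}.
\]
Then $w_i\ge u_i$, $\sum_iw_i\le5/3$, $\rho_i\ge K$, and $K/2\le\rho_{i+1}/\rho_i\le2K$. Also $N_i\rho_i^2=\Lambda w_i$ for a number $\Lambda$ that does not depend on $i$. Each gate $g$ of layer $i$ independently receives the \dft{width} $r_g=\floor{\rho_i+\xi_g}$, where $\xi_g$ is uniform in $[0,1)$. Thus $\rho_i/2\le r_g\le2\rho_i$, and widths within a layer differ by a factor of at most two.

\paragraph{Players.} A line leaving $g$ has width $r=r_g$. It consists of groups $X_1,Y_1,\dots,X_\ell,Y_\ell$, from left to right, where each $X_j$ has $r$ women and each $Y_j$ has $r$ men. Consecutive groups are completely joined, and every player prefers the group on its left to the group on its right.

For a gate $g$ after the first layer, let $A_g$ be the union of the groups $Y_\ell$ of its incoming lines, and put $a=\abs{A_g}$. Add a set $S_g$ of $\ceil{a/2}$ women. The bounds on the widths give
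\begin{equation}\label{eq:size}
8hr_g\le a=O(r_g).
\end{equation}
In the first layer, $S_g$ is empty and $A_g$ depends on a bit $b$. It is empty if $b=0$, and consists of $2hr_g$ new men if $b=1$.

In every layer, join $A_g$ completely to $S_g$ and to the groups $X_1$ of the lines leaving $g$. A man of $A_g$ ranks the group $X_\ell$ of his own line first (if he has one), then $S_g$, and then these groups $X_1$. The women of these groups prefer $A_g$ to $Y_1$. Remaining ties are broken by identifier.

We reserve a fixed identifier for each player that could occur for some $u$, $b$ and widths. Unused players have empty lists, and further isolated players bring each side to size $n$. The construction needs $\ell\,2^{O(L)}$ players and has maximum degree $2^{O(L)}$. A gate \dft{owns} $S_g$ and the players on its outgoing lines, and a first-layer gate also owns $A_g$. The women owned by a gate of layer $i$ have $O(\ell\rho_i^2)$ edges in total, so
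\begin{equation}\label{eq:edges}
\abs E=O(\ell\Lambda).
\end{equation}

\subsection{Bounding blocking pairs from below}

Fix any matching. On a line of width $r$, let $t_j$ be the number of men of $Y_j$ not matched into $X_j$. The \dft{error} of the line is $t_\ell$ if $b=0$, and $r-t_\ell$ if $b=1$. A gate $g$ is
\begin{itemize}
\item \dft{bad} if some outgoing line has error greater than $r_g/8$;
\item \dft{misled} if more than $1/16$ of its incoming lines come from bad gates (first-layer gates are never misled);
\item \dft{faulty} if its women belong to at least $r_g^2/128$ blocking pairs.
\end{itemize}

\begin{lem}\label{lem:gate}
Every bad gate is misled or faulty.
\end{lem}
\begin{proof}
Let $g$ be a gate that is not misled, and fix an outgoing line of width $r$. It suffices to find at least half the square of its error in blocking pairs on the women of $g$. If $g$ is not in the first layer, its incoming lines have total error at most $a/4$. Indeed, those from bad gates have total width at most $a/8$, and the others have total error at most $a/8$.

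Suppose $b=0$. Let $t_0$ be the number of women of $X_1$ matched into $A_g$. In the first layer, $t_0=0$. In later layers at most $a/4$ men of $A_g$ are matched outside their own lines, so at least $a/4\ge t_0$ women of $S_g$ are single. Each of them blocks with each of the $t_0$ men matched into $X_1$, which gives at least $t_0^2$ blocking pairs. For $1\le j\le\ell$, at least $t_j-t_{j-1}$ women of $X_j$ are single. Each blocks with $t_j$ men of $Y_j$, which gives at least
\[
t_j\max\{t_j-t_{j-1},0\}\ge(t_j^2-t_{j-1}^2)/2
\]
further pairs. The total is at least $t_\ell^2/2$.

Suppose $b=1$. Let $y_j\ge r-t_j$ be the number of women of $X_j$ not matched to their left, where $A_g$ counts as left of $X_1$. At least $hr$ men of $A_g$ are single. This is clear in the first layer. In later layers their number is an integer that is at least $3a/4-\ceil{a/2}-hr\ge hr-1/2$, by \eqref{eq:size}. Each of them blocks with $y_1$ women of $X_1$, which gives at least $y_1^2$ pairs. For $2\le j\le\ell$, at most $y_{j-1}$ men of $Y_{j-1}$ are matched to their left, and exactly $r-y_j$ to their right. So at least $y_j-y_{j-1}$ are single, and each blocks with $y_j$ women of $X_j$. As before, the total is at least $y_\ell^2/2\ge(r-t_\ell)^2/2$.
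\end{proof}

By Lemmas \ref{lem:expander} and \ref{lem:gate} and induction on the layers:
\begin{equation}\label{eq:propagate}
\text{if at most $1/64$ of every layer is faulty, then at most $1/32$ of every layer is bad.}
\end{equation}

\subsection{Choosing the hard instance}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix an algorithm that runs for fewer than $\ell L$ rounds. Its output matching consists of the edges selected by both endpoints. Let $\phi_i$ be the fraction of faulty gates in layer $i$, and let $p_i^b(u)=\E\phi_i$, where the expectation is over the widths and the private bits. The distribution of the widths is continuous in $u$, so each $p_i^b$ is continuous.

\emph{Concentration.} Crossing a line takes at least $\ell$ steps. So whether $g$ is faulty depends only on the variables $\xi_{g'}$ and the private bits of players owned by $g'$, for gates $g'$ within $L+O(1)$ lines of $g$. Each gate meets a bounded number of lines. Hence this event is independent of the corresponding event for all but $2^{O(L)}$ gates, where the implied constant does not depend on $C_1$. Thus $\operatorname{Var}\phi_i\le2^{O(L)}/N_i$. For large enough $C_1$, Chebyshev's inequality gives, for all $u$ and $b$,
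\begin{equation}\label{eq:conc}
\Pr\left(\abs{\phi_i-p_i^b(u)}\le2^{-11}\text{ for all }i\right)\ge0.9 .
\end{equation}
This is the only step that uses the absence of shared randomness.

\emph{Some layer has many faults.} Put $p_i=p_i^0+p_i^1$. We claim that $\max_ip_i(u)>2^{-7}$ for every $u$. Suppose not. Consider the event that more than half of the lines leaving layer $L$ have $t_\ell$ less than half their width. By \eqref{eq:propagate} and \eqref{eq:conc}, it has probability at least $0.9$ when $b=0$ and at most $0.1$ when $b=1$. But the groups $X_\ell,Y_\ell$ of these lines are at distance at least $2\ell L-2\ge\ell L$ from every player whose input depends on $b$. So the two probabilities are equal, a contradiction.

\emph{The fixed point.} Let $\psi_i(u)=\max\{p_i(u)-2^{-8},0\}$. By the claim, $u\mapsto\psi(u)/\sum_i\psi_i(u)$ is a continuous map from the probability simplex to itself. Let $u$ be a fixed point, given by Brouwer's theorem. Then $p_i(u)>2^{-8}$ whenever $u_i>0$, and so
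\[
\sum_ip_i(u)w_i\ge\sum_ip_i(u)u_i\ge2^{-8}.
\]
Choose $b$ with $\sum_ip_i^b(u)w_i\ge2^{-9}$. By \eqref{eq:conc} and $\sum_iw_i\le5/3$, we have $\sum_i\phi_iw_i\ge2^{-10}$ with probability at least $0.9$. In that case the number of blocking pairs is at least
\[
\sum_i\phi_iN_i\frac{(\rho_i/2)^2}{128}\ge2^{-19}\Lambda\ge\frac{c_2\abs E}{\ell}
\]
for an absolute constant $c_2\in(0,1)$, by \eqref{eq:edges}. By averaging, this happens with probability at least $0.9$ for some fixed choice of widths.

Take $\ell=\floor{c_2/2\e}$ and $L=\floor{c_3\log\min\{\e n,\Delta\}}$, where $c_3>0$ is small enough that the construction fits the given $n$ and $\Delta$. For suitable $\e_0$ and $n_0$ we have $\ell\ge2$ and $L\ge1$. Since $c_2/\ell>\e$, the algorithm fails with probability at least $0.9$ on some instance.
\end{proof}

\appendix

\section{Nearly stable fractional matchings}\label{sec:relax-proof}

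We prove Lemma \ref{lem:relax}. Write $N=\abs{E(H)}$, $\nu=\nu(H)$ and $\gamma=\lambda/2$. When discussing one iteration, we let $z$ be the state before it, $y=x^t$ the intermediate vector, and $z'$ the state after it. We use the inequality $e^q\le1+q+q^2$, valid for $\abs q\le1$.

\paragraph{Proof of (i).} We show by induction that $z(v)\le8$ and $y(v)\le9$ for all $v$. Initially $z(v)=\mu\deg v\le1$. If $z(v)\le8$ for all $v$, then $-1\le\tilde s_e(z)\le16$, so $e^{\eta\tilde s_e(z)}\le2$. The equation defining $y_e$ gives
\[
y_e\ge z_e/2,\qquad y_e-\eta\mu\le y_ee^{-\eta\mu/y_e}=z_ee^{-\eta\tilde s_e(z)} .
\]
Hence $y(v)\le8e^\eta+\eta\le9$. Furthermore,
\[
z'_e=y_e\,e^{\eta\tilde s_e(z)-\eta\tilde s_e(y)}\le(z_e+2\eta\mu)e^{-\eta\tilde s_e(y)} .
\]
For an endpoint $v$ of $e$ we have $\tilde s_e(y)\ge y(\succeq_ve)-1\ge z(\succeq_ve)/2-1$. Summing over the edges at $v$ and comparing with an integral gives
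\[
z'(v)\le\int_0^8e^{\eta(1-\tau/2)}\,d\tau+2\eta e^\eta\le8-8\eta+19\eta^2+3\eta\le8 .
\]
This proves (i) and the bound on message size. By K\H{o}nig's theorem, every $x^t$, and hence also $x$, has total mass at most $9\nu$.

\paragraph{Proof of (ii).} The variable $z_e$ starts at $\mu$ and never exceeds $8$. Telescoping its logarithm, and using that $s_e$ is affine and $\tau\mapsto1/\tau$ is convex, we obtain
\[
\ln(8/\mu)\ge\eta\sum_t\left(\mu/x^t_e-\tilde s_e(x^t)\right)\ge\eta T\left(\mu/x_e-s_e(x)-\gamma\right).
\]
Since $\ln(8/\mu)/\eta T\le\lambda/2$, this gives $\sigma_e\ge\mu/x_e$.

\paragraph{Proof of (iii).} Each pair of distinct edges at a player is ordered in exactly one way. Therefore
\[
\Phi(y):=\sum_ey_es_e(y)=\frac12\sum_vy(v)^2-\sum_ey_e ,
\]
and in particular $\Phi$ is convex. For one iteration, put
\[
q_e=\ln(z'_e/y_e)=\eta(\tilde s_e(z)-\tilde s_e(y)),\qquad R_e=y_e\ln(y_e/z_e)-y_e+z_e .
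\]
Since $-1\le\tilde s_e\le18$ at both $y$ and $z$, we have $\abs{q_e}\le1$. Direct substitution gives
\begin{equation}\label{eq:mass}
\begin{aligned}
z'_e-z_e&=y_e\ln(z'_e/z_e)+y_e(e^{q_e}-1-q_e)-R_e\\
&\le\eta(\mu-y_es_e(y))+y_eq_e^2-R_e .
\end{aligned}
\end{equation}
Let $b_v=\sum_{e\ni v}\abs{y_e-z_e}$. Taylor's theorem gives $R_e\ge(y_e-z_e)^2/(2y_e+2z_e)$. By the Cauchy--Schwarz inequality,
\[
b_v^2\le2(y(v)+z(v))\sum_{e\ni v}R_e\le34\sum_{e\ni v}R_e .
\]
For $e=mw$ we have $\abs{q_e}\le\eta(b_m+b_w+\gamma)$. Consequently
\[
\sum_ey_eq_e^2\le3\eta^2\Big(\sum_vy(v)b_v^2+9\gamma^2\nu\Big)\le1836\,\eta^2\sum_eR_e+27\eta^2\gamma^2\nu\le\sum_eR_e+\eta\gamma\nu .
\]
Summing \eqref{eq:mass} over the edges now shows that iteration $t$ increases $\sum_ez_e$ by at most $\eta(\mu N-\Phi(x^t)+\gamma\nu)$. That sum starts at $\mu N$ and stays nonnegative. By convexity of $\Phi$, and since $\eta T\ge1$,
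\[
\Phi(x)\le\frac1T\sum_t\Phi(x^t)\le\mu N+\frac{\mu N}{\eta T}+\gamma\nu\le2\mu N+\gamma\nu .
\]
Adding $\lambda\sum_ex_e\le9\lambda\nu$ proves (iii). \qed

\end{document}
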